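\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{times}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\Supp{\operatorname{Supp}}
\newcommand\Ass{\operatorname{Ass}}
\newcommand\Assh{\operatorname{Assh}}
\newcommand\Ann{\operatorname{Ann}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\fgrade{\operatorname{fgrade}}
\newcommand\cd{\operatorname{cd}}
\newcommand\depth{\operatorname{depth}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fx}{\mathfrak x}
\newcommand{\HH}{H_{\mathfrak m}}

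\begin{document}

\title[Formal grade and connectedness]
{On the formal grade and connectedness: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a finitely generated module over a local ring $(R,\fm)$, and
let $\fa$ be an ideal. A theorem of Schenzel derives lower bounds for
connectedness dimensions from the vanishing of the modules
$\varprojlim \HH^i(M/\fa^nM)$ in small degrees. We prove it from the
Artin-Rees lemma, Krull's theorems and the basic properties of $\HH^i$.
The proof needs no duality, no cohomological dimension, no
$S_2$-ification and no Hartshorne-Lichtenbaum theorem. Its main step is
that the vanishing in degrees $0$ and $1$ passes from $M$ to $0:_M\fp$.
An independent last section shortens the proofs of Schenzel's formula
and estimates for the formal grade.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fm)$ be a Noetherian local ring, $\fa\subseteq\fm$ an ideal, and
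$M\neq0$ a finitely generated $R$-module. The formal cohomology modules
and the formal grade of $M$ are
\[
F^i_\fa(M)=\varprojlim \HH^i(M/\fa^nM),\qquad
\fgrade(\fa,M)=\inf\{i : F^i_\fa(M)\neq0\}.
\]
They go back to Peskine and Szpiro (cf.\ \cite[Chapter III]{PS}). Their
general theory is due to Schenzel (cf.\ \cite{S}). It culminates in the
following bounds for the connectedness dimension $c(\cdot)$, whose
definition is recalled in Section 2.1.

\begin{theorem}[{\cite[Theorem 1.4]{S}}]\label{main}
Let $\hat R$ and $\hat M$ be the $\fm$-adic completions, and put
$d=\dim M$.
\begin{itemize}
\item[(a)] Every $\fp\in\Ass\hat M$ satisfies
$c(\hat R/(\fa\hat R+\fp))\geq\fgrade(\fa,M)-1$.
\item[(b)] If $\Ass\hat M=\Assh\hat M$ and the $R$-module
$\HH^d(R/\Ann M)$ is indecomposable, then
$c(\hat M/\fa\hat M)\geq\fgrade(\fa,M)-1$.
\end{itemize}
\end{theorem}

The aim of this paper is an elementary proof of Theorem \ref{main}. The
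original one passes through the cohomological dimension
$\cd(\fa,N)=\sup\{i:H^i_\fa(N)\neq0\}$. For complete $R$ it obtains (a)
from the two inequalities
\begin{equation}\label{old}
\fgrade(\fa,M)\leq\dim R/\fp-\cd(\fa,R/\fp)\leq c(R/(\fa+\fp))+1,
\end{equation}
and (b) in the same way. The first inequality is proved with dualizing
complexes, modules of deficiency and results of Gruson and Foxby. The
second also requires an $S_2$-ification. The shortest alternative known
to us takes the second inequality from the cohomological form of
Grothendieck's connectedness theorem (cf.\ \cite[Theorem 2.8]{DNT} and
\cite[Theorem 1.6, Corollary 1.7]{V}). That route brings in the
Hartshorne-Lichtenbaum vanishing theorem, and it still needs the first
inequality.

We use neither inequality, and we do not reprove the second. The
difficulty in (a) is that the hypothesis concerns $M$, while the
conclusion concerns $R/\fp$, whose formal grade may be smaller
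(cf.\ Example \ref{ex}). We work with $0:_M\fp$ instead. This module has
support $V(\fp)$. As the kernel of a map $M\to M^r$, it inherits the
vanishing of $F^0_\fa$ and $F^1_\fa$. A Mayer-Vietoris sequence,
localized at $\fp$, then shows that $V(\fa+\fp)\setminus\{\fm\}$ is
connected. The general case reduces to this one by adding parameters to
$\fa$, and an interchange of two limits shows that each parameter costs
at most one unit of formal grade. Part (b) follows from (a) by factoring
out one regular element.

Several ingredients are borrowed, although we prove all of them here.
Lemmas \ref{exact} and \ref{zero} are basic facts from \cite{S}. The
inequalities of Section 3.2 occur there as well, where the change of
ideal is handled by duality. The combination of a Mayer-Vietoris sequence
with hypersurface sections follows Brodmann and Rung (cf.\ \cite{BR},
\cite[Chapter 19]{BS} and \cite{V}). The splitting of $\HH^d$ in the
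proof of (b) is the easy direction of a theorem of Hochster and Huneke
(cf.\ \cite[Theorem 3.6]{HH}). The passage to $0:_M\fp$ is modelled on
the familiar estimate $\depth\Hom(L,M)\geq\min\{2,\depth M\}$. The
closest direct argument is \cite[Lemma 5.4]{S}, which treats the
punctured support of $M/\fa M$ for an indecomposable $M$ over a complete
ring. For related indecomposability criteria see \cite{S2} and \cite{X}.

The other results announced in \cite{S} are not needed for Theorem
\ref{main}. For completeness we prove them too.

\begin{theorem}[{\cite[Theorems 1.1--1.3]{S}}]\label{second}
With the notation above the following holds.
\begin{itemize}
\item[(a)] The largest $i$ with $F^i_\fa(M)\neq0$ is $\dim M/\fa M$.
\item[(b)] Suppose that $R$ has a normalized dualizing complex $D$. Put
$K^i(M)=H^{-i}(\Hom(M,D))$, and let $E$ be the injective hull of $R/\fm$.
Then
\begin{gather*}
F^i_\fa(M)\simeq\Hom(H^{-i}_\fa(\Hom(M,D)),E)\quad\text{for all } i,\\
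\fgrade(\fa,M)=\inf\{i-\cd(\fa,K^i(M)):0\leq i\leq\dim M\}.
\end{gather*}
\item[(c)] $\fgrade(\fa,M)\leq\dim\hat R/\fp-\cd(\fa\hat R,\hat R/\fp)$
for every $\fp\in\Ass\hat M$, and
$\fgrade(\fa,M)\leq\dim M-\cd(\fa,M)$.
\end{itemize}
\end{theorem}

Section 2 fixes the notation and provides two exact sequences. Section 3
deals with $F^0_\fa$ and with hypersurface sections. Theorem \ref{main}
is proved in Section 4. Section 5 contains the proof of Theorem
\ref{second}, in which one lemma replaces the results of Gruson and
Foxby.

\section{Preliminaries}

\subsection{Notation}
We write $\Assh M$ for the set of $\fp\in\Ass M$ with
$\dim R/\fp=\dim M$. The connectedness dimension is
\[
c(M)=\min\{\dim W: W\subseteq\Supp M\text{ closed},\
\Supp M\setminus W\text{ not connected}\}.
\]
As usual, the empty space is not connected.

For a finitely generated module $N\neq0$ we use three facts about local
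cohomology (cf.\ \cite[7.1.3, 4.3.2, 6.1.2, 6.1.4]{BS}). The modules
$\HH^i(N)$ are Artinian. They are naturally isomorphic to
$H^i_{\hat\fm}(\hat N)$. The largest $i$ with $\HH^i(N)\neq0$ is
$\dim N$.

It follows that completion changes neither $\fgrade(\fa,M)$ nor
$\HH^d(R/\Ann M)$. An $\hat R$-module that is indecomposable over $R$ is
also indecomposable over $\hat R$. So it is enough to prove Theorem
\ref{main} for complete $R$.

\subsection{Two exact sequences}
Inverse sequences of Artinian modules satisfy the Mittag-Leffler
condition, so $\varprojlim$ is exact on them. Hence a short exact
sequence of inverse sequences of finitely generated modules induces a
long exact sequence for $\varprojlim\HH^i$. Also, by cofinality,
$\varprojlim\HH^i(N/N_n)\simeq F^i_\fa(N)$ for every descending
filtration $\{N_n\}$ that defines the $\fa$-adic topology of $N$.

\begin{lemma}[{cf.\ \cite[3.12, 5.1]{S}}]\label{exact}
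Let $N$ be a finitely generated $R$-module.
\begin{itemize}
\item[(a)] An inclusion $N\subseteq M$ induces a long exact sequence
\[
0\to F^0_\fa(N)\to F^0_\fa(M)\to F^0_\fa(M/N)\to F^1_\fa(N)\to
F^1_\fa(M)\to\cdots.
\]
\item[(b)] Let $\fb,\fc$ be ideals with
$\Supp N/\fa N=V(\fb)\cup V(\fc)$. Then there is an exact sequence
\[
F^0_\fb(N)\oplus F^0_\fc(N)\to F^0_{\fb+\fc}(N)\to F^1_\fa(N).
\]
\end{itemize}
\end{lemma}

\begin{proof}
For (a) use the sequences
\[
0\to N/(N\cap\fa^nM)\to M/\fa^nM\to M/(N+\fa^nM)\to0.
\]
By the Artin-Rees lemma $\{N\cap\fa^nM\}$ defines the $\fa$-adic topology
of $N$.

For (b) use the sequences
\[
0\to N/(\fb^nN\cap\fc^nN)\to N/\fb^nN\oplus N/\fc^nN\to
N/(\fb^n+\fc^n)N\to0.
\]
The filtration on the right defines the $(\fb+\fc)$-adic topology. Given
$n$, the Artin-Rees lemma for $\fc^nN\subseteq N$ yields an $l\geq n$
with
\[
\fb^lN\cap\fc^lN\subseteq\fb^lN\cap\fc^nN\subseteq(\fb\fc)^nN
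\subseteq\fb^nN\cap\fc^nN.
\]
So the filtration on the left defines the $\fb\fc$-adic topology. This is
the $\fa$-adic topology of $N$, because $\fb\fc+\Ann N$ and $\fa+\Ann N$
have the same radical.
\end{proof}

\section{On the vanishing of formal cohomology}

In Sections 3 and 4 the ring $R$ is complete, and $f=\fgrade(\fa,M)$.

\subsection{On degree zero}
A finitely generated module $N$ is $\fm$-adically complete and its
submodules $\fa^nN$ are closed. Hence $N=\varprojlim N/\fa^nN$. So
$F^0_\fa(N)$ is the submodule of those $z\in N$ whose image in each
$N/\fa^nN$ is killed by a power of $\fm$.

\begin{lemma}[{cf.\ \cite[4.1]{S}}]\label{zero}
Let $N$ be a finitely generated $R$-module.
\begin{itemize}
\item[(a)] If $N/\fa N$ has finite length, then $F^0_\fa(N)=N$.
\item[(b)] If $\fp$ is a prime with $\dim R/(\fa+\fp)>0$, then
$F^0_\fa(N)_\fp=0$.
\end{itemize}
\end{lemma}

\begin{proof}
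Part (a) is clear from the description above. For (b) choose a prime
$\fq\neq\fm$ containing $\fa+\fp$. The image of $z\in F^0_\fa(N)$ in
$N_\fq$ lies in $\bigcap_n\fa^nN_\fq$, which is zero by Krull's
intersection theorem. Since $\fp\subseteq\fq$, the image of $z$ in
$N_\fp$ is zero too.
\end{proof}

\subsection{Hypersurface sections}
A regular element may be factored out of the module or added to the
ideal. We need both operations.

\begin{lemma}\label{cut}
The formal grade has the following properties.
\begin{itemize}
\item[(a)] If $x\in\fm$ is $M$-regular, then
\[
\fgrade(\fa,M/xM)\geq f-1\quad\text{and}\quad\fgrade(\fa+xR,M)\geq f-1.
\]
\item[(b)] Let $C\subseteq\Spec R$ be a non-empty closed set of dimension
$s$. Then there is an ideal $\fx$, generated by $s$ elements, such that
\[
C\cap V(\fx)=\{\fm\}\quad\text{and}\quad\fgrade(\fa+\fx,M)\geq f-s.
\]
\end{itemize}
\end{lemma}

\begin{proof}
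(a) Let $k\geq1$. Since $x^kM\simeq M$, Lemma \ref{exact}(a) shows that
$F^i_\fa(M/x^kM)=0$ for $i<f-1$. For $k=1$ this is the first claim. The
ideals $\fa^n+x^kR$ are cofinal with the powers of $\fa+xR$. Therefore
\[
F^i_{\fa+xR}(M)\simeq\varprojlim_k\varprojlim_n
\HH^i(M/(\fa^n+x^kR)M)=\varprojlim_kF^i_\fa(M/x^kM),
\]
and this vanishes for $i<f-1$.

(b) Write $C=V(\fc)$. We let $\fx$ be generated by elements
$x_1,\dots,x_s\in\fm$ that form a system of parameters of $R/\fc$. If
$\fm\in\Ass M$, then $0\neq\HH^0(M)\subseteq F^0_\fa(M)$. So $f=0$, and
any choice will do. Otherwise prime avoidance lets us choose each $x_j$
outside all associated primes of $M$. Now apply the second inequality of
(a) $s$ times, always with the same module $M$.
\end{proof}

\begin{corollary}[{cf.\ \cite[4.12]{S}}]\label{dim}
Every $\fp\in\Ass M$ satisfies $\dim R/(\fa+\fp)\geq f$.
\end{corollary}

\begin{proof}
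Choose $\fx$ as in Lemma \ref{cut}(b) for $C=V(\fa+\fp)$. Since $R/\fp$
embeds in $M$, the module $F^0_{\fa+\fx}(M)$ contains
$F^0_{\fa+\fx}(R/\fp)=R/\fp$ (cf.\ Lemma \ref{zero}(a)). Thus
$0=\fgrade(\fa+\fx,M)\geq f-\dim C$.
\end{proof}

\section{Connectedness results}

\subsection{The punctured spectrum}
The following case is the heart of Theorem \ref{main}.

\begin{proposition}\label{key}
Let $\fp\in\Ass M$. Suppose that $V(\fa+\fp)=V(\fb)\cup V(\fc)$, where
$V(\fb)$ and $V(\fc)$ have positive dimension and meet only in $\fm$.
Then $\fgrade(\fa,M)\leq1$.
\end{proposition}

\begin{proof}
Assume that $F^0_\fa(M)=F^1_\fa(M)=0$, and put $N=0:_M\fp$. As $\fp$ is
associated to $M$, we have $\Supp N=V(\fp)$. Multiplication by generators
$y_1,\dots,y_r$ of $\fp$ embeds $M/N$ in $M^r$. So $F^0_\fa(M/N)=0$, and
the exact sequence
\[
F^0_\fa(M/N)\to F^1_\fa(N)\to F^1_\fa(M)
\]
shows that $F^1_\fa(N)=0$. By Lemmas \ref{exact}(b) and \ref{zero}(a)
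there is a surjection
\[
F^0_\fb(N)\oplus F^0_\fc(N)\to F^0_{\fb+\fc}(N)=N.
\]
The sets $V(\fb+\fp)=V(\fb)$ and $V(\fc+\fp)=V(\fc)$ have positive
dimension. By Lemma \ref{zero}(b) the module on the left therefore
vanishes after localizing at $\fp$. This contradicts $N_\fp\neq0$.
\end{proof}

\begin{example}\label{ex}
The submodule $R/\fp$ of $M$ could not serve as $N$ in this proof. For a
field $k$ let $R=k[[u^4,u^3v,uv^3,v^4]]$, $M=k[[u,v]]$ and $\fa=\fp=0$.
Then $\fgrade(\fa,M)=\depth M=2$, while $\fgrade(\fa,R/\fp)=\depth R=1$.
\end{example}

\subsection{The connectedness dimension}
Both parts of the theorem now follow by hypersurface sections.

\begin{proof}[Proof of Theorem \ref{main}(a)]
Put $T=V(\fa+\fp)$, and let $W\subseteq T$ be a closed set such that
$T\setminus W$ is not connected. We have to show that $\dim W\geq f-1$.
For $W=T$ this follows from Corollary \ref{dim}.

Otherwise $T\setminus W$ is the disjoint union of non-empty open sets
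$U_1$ and $U_2$. No irreducible component of $T$ meets both. Let $Y$ be
the union of the components that meet $U_1$, and $Z$ the union of the
others. Then $Y$ and $Z$ are non-empty and $Y\cap Z\subseteq W$. They
have no component in common, so
\[
s:=\dim(Y\cap Z)<\min\{\dim Y,\dim Z\}.
\]
Choose $\fx$ as in Lemma \ref{cut}(b) for $C=Y\cap Z$. The sets
$Y\cap V(\fx)$ and $Z\cap V(\fx)$ have union $V(\fa+\fx+\fp)$ and meet
only in $\fm$. Both have positive dimension, since each of the $s$
generators of $\fx$ lowers the dimension by at most one. Proposition
\ref{key}, applied to $\fa+\fx$, gives
\[
f-s\leq\fgrade(\fa+\fx,M)\leq1.
\]
Hence $\dim W\geq s\geq f-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Put $T=\Supp M/\fa M=\bigcup_{\fp\in\Ass M}V(\fa+\fp)$. Assume that
$T\setminus W$ is not connected for some closed $W\subseteq T$ with
$\dim W\leq f-2$. By (a) each of the sets $V(\fa+\fp)\setminus W$ is
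non-empty and connected. So $T\setminus W$ is the disjoint union of
non-empty open sets $U_1$ and $U_2$, and each $V(\fa+\fp)\setminus W$
lies in exactly one of them. This divides $\Ass M$ into two non-empty
classes.

The module $R/\Ann M$ embeds in a finite direct sum of copies of $M$ and
has the same support as $M$. Since $\Ass M=\Assh M$, it has the same
associated primes. Group the primary components of $\Ann M$ according to
the two classes. This gives $\Ann M=\fb_1\cap\fb_2$ with $\dim R/\fb_j=d$
and $V(\fa+\fb_j)\subseteq U_j\cup W$. In particular
$V(\fa+\fb_1+\fb_2)\subseteq W$.

If $\dim R/(\fb_1+\fb_2)\leq d-2$, then the exact sequence
\[
0\to R/\Ann M\to R/\fb_1\oplus R/\fb_2\to R/(\fb_1+\fb_2)\to0
\]
yields $\HH^d(R/\Ann M)\simeq\HH^d(R/\fb_1)\oplus\HH^d(R/\fb_2)$. Both
summands are non-zero, contrary to the hypothesis. So there is a prime
$\fq\supseteq\fb_1+\fb_2$ with $\dim R/\fq\geq d-1$.

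The prime $\fq$ contains two distinct members of $\Ass M=\Assh M$. Hence
$\dim R/\fq=d-1$, and $\fq$ lies in no associated prime of $M$. Choose an
$M$-regular element $x\in\fq$. As $\dim M/xM=d-1$, the prime $\fq$ is
minimal in $\Supp M/xM$, and so it is associated to $M/xM$. Corollary
\ref{dim} for $M/xM$ and Lemma \ref{cut}(a) now give
\[
\dim W\geq\dim R/(\fa+\fq)\geq\fgrade(\fa,M/xM)\geq f-1.
\]
This contradiction completes the proof of Theorem \ref{main}.
\end{proof}

\section{On duality and cohomological dimension}

This section is independent of Sections 3 and 4, and $R$ need not be
complete.

\subsection{The cohomological dimension of a complex}
Let $\check C$ be the \v{C}ech complex on a system of generators of
$\fa$, so that $H^j_\fa(X)=H^j(\check C\otimes X)$ for a complex $X$. The
following formula is known (cf.\ \cite[Theorem 2.2]{DNT} for modules and
\cite{DY} for complexes). We give a direct proof.

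\begin{lemma}\label{cd}
Let $X$ be a bounded complex with finitely generated cohomology modules,
not all zero. Then
\[
\sup\{j:H^j_\fa(X)\neq0\}=
\max\{q+\cd(\fa,R/\fp):q\in\mathbb Z,\ \fp\in\Supp H^q(X)\}.
\]
\end{lemma}

\begin{proof}
Truncations and prime filtrations build $X$ from finitely many complexes
$(R/\fp)[-q]$ with $\fp\in\Supp H^q(X)$. The long exact sequences give
the inequality $\leq$.

Among the pairs $(q,\fp)$ attaining the maximum choose one with $\fp$
maximal. Put $A=R/\fp$ and $t=\cd(\fa,A)$. For $0\neq x\in A$, a prime
filtration of $A/xA$ and the choice of $\fp$ show that
$H^t_\fa(A/xA)=0$. So $x$ acts surjectively on $H^t_\fa(A)\neq0$.

Let $P$ be a bounded above resolution of $X$ by finite free modules, and
let $Q$ be the quotient field of $A$. By the choice of the pair, $q$ is
the top degree of the cohomology of $X_\fp$. Hence
$H^q(P\otimes Q)\simeq H^q(X)\otimes Q\neq0$. Choose a cocycle in
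$P^q\otimes Q$ and a linear form that kills the coboundaries but not this
cocycle. After clearing denominators they give maps of complexes
\[
A[-q]\to P\otimes A\to A[-q]
\]
whose composite is multiplication by some $0\neq x\in A$. As $x$ does not
kill $H^t_\fa(A)$, we get $H^{t+q}(\check C\otimes P\otimes A)\neq0$.

Now $\check C\otimes P$ is a bounded above complex of flat modules. If it
were exact in all degrees $\geq t+q$, its tensor product with $A$ would
be so too. Thus $H^j_\fa(X)\neq0$ for some $j\geq t+q$.
\end{proof}

For a finitely generated module $N\neq0$ the lemma says that
\begin{equation}\label{mod}
\cd(\fa,N)=\max\{\cd(\fa,R/\fp):\fp\in\Supp N\}.
\end{equation}

\subsection{The formulas for the formal grade}
We use the following standard facts (cf.\ \cite[Chapter V]{H}). A
complete local ring has a normalized dualizing complex $D$. For any such
complex $D^{-i}$ is the direct sum of the injective hulls $E(R/\fp)$ with
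$\dim R/\fp=i$, and $D_\fp[-\dim R/\fp]$ is a normalized dualizing
complex of $R_\fp$. Local duality is the natural isomorphism
$\HH^i(N)\simeq\Hom(K^i(N),E)$ for finitely generated $N$. The arguments
for (a) and for the isomorphism in (b) are Schenzel's (cf.\
\cite[4.6, 3.5]{S}).

\begin{proof}[Proof of Theorem \ref{second}]
(a) Put $e=\dim M/\fa M$. For $i>e$ the functor $\HH^i$ vanishes on all
$M/\fa^nM$ and $\fa^nM/\fa^{n+1}M$. So $F^i_\fa(M)=0$ for $i>e$, and the
non-zero modules $\HH^e(M/\fa^nM)$, $n\geq1$, form a surjective system.
Its limit is non-zero.

(b) Put $X=\Hom(M,D)$. Then
$\varinjlim\Hom(M/\fa^nM,D)=\Gamma_\fa(X)$. This complex computes
$H^*_\fa(X)$. Indeed, $\Hom(M,E(R/\fp))$ is $\Gamma_\fa$-acyclic, since
either it is $\fa$-torsion or an element of $\fa$ acts bijectively on it.
The isomorphism is now the inverse limit of local duality for the modules
$M/\fa^nM$. Together with Lemma \ref{cd} it gives
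\begin{equation}\label{formula}
\fgrade(\fa,M)=\min\{i-\cd(\fa,R/\fp):i\in\mathbb Z,\
\fp\in\Supp K^i(M)\}.
\end{equation}
By local duality $K^i(M)=0$ unless $0\leq i\leq\dim M$. So \eqref{mod}
turns \eqref{formula} into the asserted formula.

(c) Completion preserves the formal grade, the dimension and the
cohomological dimension, so let $R$ be complete. Let $\fp\in\Ass M$ and
$i=\dim R/\fp$. The Matlis dual of $K^i(M)_\fp$ over $R_\fp$ is
$H^0_{\fp R_\fp}(M_\fp)\neq0$. Hence $\fp\in\Supp K^i(M)$, and
\eqref{formula} gives the first inequality. The modules $M$ and
$\bigoplus_{\fp\in\Ass M}R/\fp$ have the same support. By \eqref{mod}
there is thus a $\fp\in\Ass M$ with $\cd(\fa,R/\fp)=\cd(\fa,M)$. For this
prime the first inequality implies the second.
\end{proof}

\end{document}
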